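\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}_+}
\newcommand{\ep}{\varepsilon}
\newcommand{\uw}{\underline{w}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ssarp}{SSARP}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Sophisticated present bias in panel data]{The empirical content of sophisticated quasi-hyperbolic discounting in panel data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the data that can be generated by a sophisticated quasi-hyperbolic consumer who is observed for part of a finite life. Suppose that at least two periods follow the last observation. Then, for any number of goods and observed periods, the data are a subgame-perfect outcome for some smooth and strictly concave utility if and only if they satisfy the static axiom of Chiappori and Rochet. The model therefore has no intertemporal testable implications. The first-order test of Blow, Browning and Crawford, which is known to be too permissive when a whole life is observed, is too demanding for panels. It becomes exact if one also assumes that marginal propensities to consume lie between zero and one along the equilibrium path.
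\end{abstract}

\maketitle

\section{Introduction}

A sophisticated consumer with present bias saves according to what she expects her later selves to do with the money. Most of these expectations concern levels of wealth that she never reaches, so they leave no trace in the data. They are not arbitrary, however. Each later self must act optimally at every level of wealth, and all selves share one utility function. This paper determines how much discipline these requirements impose on the choices that we do see.

Picture a consumer, Nora, who takes part in an expenditure survey for two years. We record what she buys each quarter, along with prices and interest rates. Then she leaves the survey and goes on with her life. We do not know her wealth, or the terms on which she will later save. If Nora discounts exponentially, this ignorance does little harm: her Euler equations link the observed quarters, and they yield the test of \citet{browning}. What is the corresponding test if she is a sophisticated $\beta$--$\delta$ consumer?

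\citet*{bbc} propose an answer based on the quasi-hyperbolic Euler equation, and apply it to a household panel. \citet{et23,et25} point out that solving the Euler equation is not the same as exhibiting an equilibrium. In a three-period life that is observed in full, they find data that pass the test and are not an equilibrium outcome for any preferences. They leave open the characterization of equilibrium behavior in the consumption model.

We solve this problem for data, like Nora's, that end at least two periods before the consumer's life does. Theorem~\ref{thm:main} says that such data are consistent with the sophisticated model if and only if they are consistent with \emph{static} maximization of a smooth, strictly concave utility. The order of the observations and the interest rates between them are irrelevant. With one good, every positive consumption path is rationalizable at every sequence of interest rates. The result does not rest on multiple equilibria or an infinite horizon, since the game that we construct has a unique equilibrium outcome.

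Theorem~\ref{thm:reg} identifies what the first-order test does test. A panel passes it if and only if the panel is generated by an equilibrium in which marginal propensities to consume, along the equilibrium path, lie between zero and one. So the conclusion of Echenique and Tserenjigmid is reversed for panels. Every panel that passes the test is an equilibrium outcome, and so are many that fail it.

Proposition~\ref{prop:limits} marks the limits of these results. They are false if only one period is unobserved. Our construction also uses $\beta$ near zero and $\delta$ near one, and there are data for which no other values will do.

\subsection*{Related Literature}

The model is due to \citet{strotz}, \citet{pp} and \citet{laibson}, and its Euler equation to \citet{hl}. The closest work is that of Blow et al.\ and of Echenique and Tserenjigmid, described above. \citet*{eis} characterize quasi-hyperbolic discounting for choices made at a single date, where no game arises. Our static ingredients come from \citet{afriat}, \citet{cr} and \citet{mr}.

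It is well known that backward induction can produce non-concave objectives and discontinuous consumption rules; see \citet{py}, \citet{mp} and \citet{hl}. Existence of equilibrium is studied by \citet{goldman} and \citet{leininger}, and our Lemma~\ref{lem:bi} is a standard argument of this kind. The equilibria that we build resemble the step-function equilibria of \citet{ks}. The idea that the prospect of a binge can enforce saving appears in \citet*{bry}. Both papers exploit the multiplicity of equilibria under an infinite horizon, which is not available here.

Other results on the difficulty of detecting present bias concern logarithmic utility \citep{barro}, the timing of task completion \citep{hs}, and choices under unobserved taste shocks \citep{st}. In spirit, Theorem~\ref{thm:main} is related to the theorem of \citet{bm} that optimal growth is compatible with arbitrary dynamics when discounting is heavy.

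\section{Quasi-hyperbolic discounting and consumption panels}\label{sec:model}

A consumer lives for $T$ periods and buys $L\geq1$ goods in each. The vector $p_t\in\R^L_{++}$ lists the period-$t$ prices in present value. Let $\U$ be the set of monotone increasing, $C^2$ and strictly concave functions $u:\R^L_+\to\R$. Preferences are given by $u\in\U$, $\beta\in(0,1)$ and $\delta\in(0,1]$.

Each period has its own agent. Agent $t$ observes all earlier choices and holds wealth $w_t$. She buys a bundle $z_t\in\R^L_+$ with $p_t\cdot z_t\le w_t$, and leaves $w_{t+1}=w_t-p_t\cdot z_t$. Her payoff is
\[
u(z_t)+\beta\sum_{i=t+1}^T\delta^{i-t}u(z_i).
\]
An \df{equilibrium} is a subgame-perfect equilibrium in pure strategies, which may depend on the whole history. It is \df{Markov} if each agent's bundle is a function of her wealth alone, and is optimal at every level of wealth.

\subsection{Data}

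A \df{dataset} is a sequence $(x_t,p_t)_{t=1}^N$ with $x_t,p_t\in\R^L_{++}$ and $N\le T$. It records realized consumption and prices in the first $N$ periods. Wealth and later prices are not observed.

\subsection{Notions of rationalization}

\begin{defn}
A dataset is \df{equilibrium rationalizable} at horizon $T$ if there are preferences $(u,\beta,\delta)$, prices $p_{N+1},\dots,p_T$, wealth $w_1$, and an equilibrium whose outcome begins with $x_1,\dots,x_N$.

It is \df{regularly rationalizable} at horizon $T$ if this equilibrium can be taken to be Markov, with the expenditure of each agent $t<T$ differentiable in wealth at her on-path wealth, and with derivative $\mu_t\in(0,1)$.
\end{defn}

For $L=1$ and $N=T=3$, the first notion is that of \citet{et23}. The next definition is the test of Blow et al., as formulated by Echenique and Tserenjigmid, for a sample that does not include the last period.

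\begin{defn}
A dataset is \df{FOCs rationalizable} if there are preferences $(u,\beta,\delta)$ and numbers $\lambda>0$ and $\mu_1,\dots,\mu_N\in(0,1)$ such that
\begin{equation}\label{eq:foc}
\nabla u(x_t)=\lambda\,\frac{p_t}{\delta^t}\prod_{i=1}^t\frac1{1-(1-\beta)\mu_i},\qquad t=1,\dots,N.
\end{equation}
\end{defn}

\subsection{The axiom}

We use the strong version of the strong axiom of revealed preference, due to \citet{cr}.

\begin{ssarp}
There is no cycle $t_1,\dots,t_k,t_{k+1}=t_1$ with $x_{t_i}\neq x_{t_{i+1}}$ and $p_{t_i}\cdot x_{t_{i+1}}\le p_{t_i}\cdot x_{t_i}$ for all $i\le k$. Moreover, $p_i$ and $p_t$ are proportional whenever $x_i=x_t$.
\end{ssarp}

Call $(u_t,\lambda_t)_{t=1}^N$, with $\lambda_t>0$, \df{Afriat numbers} if
\begin{align*}
u_i&<u_t+\lambda_tp_t\cdot(x_i-x_t)&&\text{whenever }x_i\ne x_t,\\
(u_i,\lambda_ip_i)&=(u_t,\lambda_tp_t)&&\text{whenever }x_i=x_t.
\end{align*}
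Chiappori and Rochet show that Afriat numbers exist if and only if SSARP holds. The axiom is unaffected by reordering the observations or rescaling any price vector. It coincides with GARP when no observed bundle lies exactly on the budget hyperplane of another observation, and it always holds when $L=1$.

\subsection{Characterizations}

\begin{theorem}\label{thm:main}
Let $T\ge N+2$. The following statements are equivalent.
\begin{enumerate}
\item The dataset is equilibrium rationalizable at horizon $T$.
\item The dataset satisfies SSARP.
\item For every $\delta<1$ close enough to one, and every $\beta>0$ small enough given $\delta$, there are $u\in\U$, prices $p_{N+1},\dots,p_T$ and wealth $w_1$ for which the game has a unique equilibrium outcome, and this outcome begins with $x_1,\dots,x_N$.
\end{enumerate}
\end{theorem}

All proofs are in Section~\ref{sec:proofs}. The equivalence of (1) and (2) is the characterization. Statement (3) adds a conclusion about identification: no panel can bound $\beta$ away from zero, or $\delta$ away from one.

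An informal example shows the mechanism. Let $L=1$, $x=(1,2)$ and $p=(1,1)$. Consumption rises at a zero interest rate, which \eqref{eq:foc} forbids. Take $\delta=1-1/n$ with $n$ large, let $\beta$ be negligible, and measure consumption in large units. Utility is about $-n$ at the observed quantities. It then passes linearly through the points $(1,0)$, $(3,2)$ and $(7,4)$, and is almost flat afterwards.

The value of later savings is arranged so that Agent 2 is on the verge of raising her spending to $5$, and does so if Agent 1 overspends. Her gain of $n+3$ is just offset by the loss from depleted savings. Agent 1 cares about that loss but hardly about the gain, so it costs her $\delta(n+3)\approx n+2$. This deters overspending by up to $3$. If Agent 1 takes more, then Agent 2, who is by now down to spending $2$, jumps again, to $7$. The second jump costs Agent 1 about $3$, and she has only about $2$ left to gain.

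With many observed periods, each jump by one agent must itself be just deterred by the jumps of the next. The main task in the proof is to find one concave function for which this process comes to an end at finite wealth.

Our second result concerns the first-order approach.

\begin{theorem}\label{thm:reg}
Let $T\ge N+2$. The following statements are equivalent.
\begin{enumerate}
\item The dataset is regularly rationalizable at horizon $T$.
\item The dataset is FOCs rationalizable.
\item The dataset has Afriat numbers with $\lambda_1<\lambda_2<\dots<\lambda_N$.
\end{enumerate}
\end{theorem}

No genericity assumption is needed. For instance, Echenique and Tserenjigmid show that constant consumption at prices $(4,3,1)$ is not equilibrium rationalizable at horizon $3$. By Theorem~\ref{thm:reg}, it is regularly rationalizable at every horizon $T\ge5$.

The last result gives restrictions that hold in every equilibrium.

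\begin{proposition}\label{prop:limits}
Let $L=1$, and suppose that $(u,\beta,\delta)$ equilibrium rationalizes the data at some horizon $T\ge N$. For $t<N$, let $R_t=p_t/p_{t+1}$.
\begin{enumerate}
\item If $x_{t+1}<x_t$, then $\beta\delta R_t<1$.
\item If $x_{t+1}>x_t$, then $\delta(R_t+1-\beta)>1$.
\item If $x_{t+1}>x_t$ and $t=T-2$, then $\delta R_t>1$.
\end{enumerate}
\end{proposition}

The third statement shows that Theorem~\ref{thm:main} fails when $T\geq3$ and $T\le N+1$. The second shows that the discount factors in Theorem~\ref{thm:main} cannot be avoided: if consumption rises when $R_t\le\ep$, then $\beta<\ep$ and $\delta>1/(1+\ep)$. This restriction does not come from a first-order condition. It holds because wealth is finite.

\section{Discussion and conclusion}

For a panel, the sophisticated quasi-hyperbolic model as usually stated cannot be distinguished from static rationality. A household that satisfies SSARP and fails the first-order test has not contradicted the model. It has contradicted the model together with an assumption about consumption functions, and that assumption does not follow from concavity of utility.

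Our rationalizations are extreme in three ways. Present bias is severe, consumption jumps at wealth levels off the equilibrium path, and prices in the last two periods are very low. A researcher may reasonably wish to exclude some of these features. Theorem~\ref{thm:main} says that any intertemporal test must rely on an additional assumption of some kind. Theorem~\ref{thm:reg} gives the exact test under one such assumption, and Proposition~\ref{prop:limits} shows that bounds on the discount factors also have bite.

We do not characterize rationalizability for a fixed pair $(\beta,\delta)$. Nor do we do so when $T\le N+1$, which includes the fully observed three-period life studied by Echenique and Tserenjigmid.

\section{Proofs}\label{sec:proofs}

\subsection{Backward induction}

Fix preferences and prices, and let $v_t(e)=\max\{u(z):p_t\cdot z\le e\}$. This function is continuous, strictly increasing and strictly concave. It is differentiable at each $e>0$, because it lies above the smooth function obtained by adjusting one good that is bought in positive quantity. Hence it is $C^1$ on $(0,\infty)$.

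Set $V_T=W_T=v_T$ and $s_T=0$. For $t<T$, define
\[
\pi_t(w,s)=v_t(w-s)+\beta\delta V_{t+1}(s),\qquad W_t(w)=\max_{0\le s\le w}\pi_t(w,s).
\]
Let $s_t(w)$ be the largest maximizer, and let $V_t(w)=v_t(w-s_t(w))+\delta V_{t+1}(s_t(w))$. Then
\begin{align}
V_t(w)&=W_t(w)+(1-\beta)\delta V_{t+1}(s_t(w)),\label{eq:id1}\\
\beta V_t(w)&=W_t(w)-(1-\beta)v_t(w-s_t(w)).\label{eq:id2}
\end{align}
Strict concavity of $v_t$ gives \df{single crossing}: for $s<s'$, the difference $\pi_t(w,s')-\pi_t(w,s)$ is strictly increasing in $w\ge s'$. So if $w<w'$, no maximizer at $w$ exceeds a maximizer at $w'$.

\begin{lemma}\label{lem:bi}
These functions are well defined. Each $s_t$ is nondecreasing, and each $V_t$ is strictly increasing and right-continuous. Saving $s_t(w)$ and spending the rest on the best bundle is a Markov equilibrium.
\end{lemma}

\begin{proof}
Suppose that $V_{t+1}$ is increasing and right-continuous. It is then upper semicontinuous, so a largest maximizer exists. Single crossing makes $s_t$ nondecreasing, and \eqref{eq:id1} makes $V_t$ strictly increasing. If $w_k\downarrow w$, then $s_t(w_k)\downarrow s$ for some $s\ge s_t(w)$, and $\pi_t(w,s)=\lim W_t(w_k)\ge W_t(w)$. So $s=s_t(w)$, and $s_t$ and $V_t$ are right-continuous. The last claim holds by construction.
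\end{proof}

The next lemma shows that history dependence adds very little.

\begin{lemma}\label{lem:all}
Fix any equilibrium, and a history at which agent $t$ has wealth $w$. Let $s$ be her saving, let $C=\sum_{i\ge t}\delta^{i-t}u(z_i)$ along the continuation, and let $C^+$ be the corresponding sum from period $t+1$. Then
\begin{enumerate}
\item[(a)] $V_t(w')\le C\le V_t(w)$ for all $w'<w$, and $C=V_t(w)$ only if $s=s_t(w)$.
\end{enumerate}
For $t<T$, moreover:
\begin{enumerate}
\item[(b)] If $s<w$, then her bundle attains $v_t(w-s)$, $C^+=V_{t+1}(s)$, and $s$ maximizes $\pi_t(w,\cdot)$ on $[0,w)$.
\item[(c)] If $s_t(w)<w$, then $s$ maximizes $\pi_t(w,\cdot)$ on $[0,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is clear for $t=T$. Assume it for $t+1$, and let $\Pi$ be the payoff of agent $t$. Then $\Pi\le\pi_t(w,s)$. By saving slightly more than $s'<w$, she secures $C^+\ge V_{t+1}(s')$. Hence $\Pi\ge\pi_t(w,s')$ for all $s'<w$. Taking $s'=s$ gives (b), and taking $s'=s_t(w)$ gives (c). In all cases $s\le s_t(w)$.

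Since $C=\Pi+(1-\beta)\delta C^+$, identity \eqref{eq:id1} gives $C\le V_t(w)$, with equality only if $s=s_t(w)$. Now let $w'<w$ and $s'=s_t(w')$. We have $\Pi\ge\pi_t(w,s')\ge W_t(w')$, so it suffices to show that $C^+\ge V_{t+1}(s')$. If $s>s'$, this is the induction hypothesis. If $s\le s'$, then (b) applies, single crossing forces $s=s'$, and $C^+=V_{t+1}(s')$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:reg}: necessity}\label{sec:nec}

Write $e_t^*=p_t\cdot x_t$. Suppose that the data are equilibrium rationalizable. By Lemma~\ref{lem:all}(b), $x_t$ attains $v_t(e_t^*)$. Hence $\nabla u(x_t)=\lambda_tp_t$, where $\lambda_t=v_t'(e^*_t)>0$. By strict concavity, $(u(x_t),\lambda_t)_t$ are Afriat numbers. So (1) implies (2) in Theorem~\ref{thm:main}. That (3) implies (1) is immediate.

Next take a regular rationalization. Since $\mu_t\in(0,1)$, on-path expenditure and saving are positive for all $t<T$, so we may define $\lambda_t$ in the same way in every period. Let $C_t(w)$ be the discounted sum of utilities from period $t$ at wealth $w$. By backward induction, $C_t$ is differentiable at on-path wealth, and there
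\[
\lambda_t=\beta\delta C'_{t+1},\qquad C_t'=\lambda_t\mu_t+\delta C'_{t+1}(1-\mu_t).
\]
These give $\lambda_t=\delta\lambda_{t+1}(1-(1-\beta)\mu_{t+1})$, which is \eqref{eq:foc}. So (1) implies (2) in Theorem~\ref{thm:reg}. Under \eqref{eq:foc}, the multipliers defined by $\nabla u(x_t)=\lambda_tp_t$ are strictly increasing, so (2) implies (3).

It remains to construct equilibria from Afriat numbers. We prepare three lemmas.

\subsection{Aggregating the goods}

Fix Afriat numbers $(u_t,\lambda_t)_{t=1}^N$.

\begin{lemma}\label{lem:g}
There is a smooth concave $g:\R^L_+\to\R$ with strictly positive gradient, whose Hessian is negative definite on the orthogonal complement of the gradient, such that $\nabla g(x_t)=\lambda_tp_t$ for all $t$. Outside a bounded set, $g$ equals
\[
g_0(z)=c_0+c_1\Big(\sum_{l=1}^L\sqrt{1+z_l}\Big)^2
\]
for some constants $c_0$ and $c_1>0$.
\end{lemma}

\begin{proof}
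For each distinct observed bundle $x_t$, let
\[
g_t(z)=u_t+\lambda_tp_t\cdot(z-x_t)-\ep\big(\sqrt{1+|z-x_t|^2}-1\big).
\]
Its Hessian is negative definite. For small $\ep>0$, its partial derivatives are bounded below by a positive number, and $g_i(x_t)>g_t(x_t)$ whenever $x_i\ne x_t$. Choose $c_1$ so small that $g_t-g_0\to\infty$ as $|z|\to\infty$, and then $c_0$ so large that $g_0(x_t)>u_t$, for all $t$. The function $g_0$ is concave. The kernel of its Hessian is spanned by $(1+z_l)_l$, which is not orthogonal to its gradient.

Let $S$ be the convolution of the function $(a_i)_i\mapsto\min_ia_i$ with a smooth, symmetric density of small support. Then $S$ is smooth and concave, and its partial derivatives $S_i$ are nonnegative and sum to one. It equals $a_i$ when $a_i$ is below all other coordinates by a small fixed margin. Put $g=S((g_i)_i)$, with $g_0$ included. Then $g=g_t$ near $x_t$, and $g=g_0$ outside a bounded set. Finally, $\nabla g=\sum S_i\nabla g_i$ and $D^2g\le\sum S_iD^2g_i$. The last sum is negative definite unless $S_0=1$, in which case $\nabla g=\nabla g_0$.
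\end{proof}

Our utility will be $u=G\circ g$, where $G$ is $C^2$ with $G'>0>G''$. Any such $u$ has a negative definite Hessian, so $u\in\U$. Also $x_t$ attains $v_t(e^*_t)$, and $v_t=G\circ m_t$, where $m_t(e)=\max\{g(z):p_t\cdot z\le e\}$. Maximizing $g_0$ shows that, for large $e$,
\begin{equation}\label{eq:m}
m_t(e)=c_0+\frac{e+\sum_lp_{tl}}{P_t},\qquad\text{where }\ \frac1{P_t}=c_1\sum_l\frac1{p_{tl}}.
\end{equation}

\subsection{The last two periods}

When $\beta$ is small, two periods are enough to generate a wide range of non-concave continuation values.

\begin{lemma}\label{lem:end}
Let $G:\R\to\R$ be $C^2$ with $G'>0>G''$, let $\bar y\in\R$, and let $0<w_0<\bar w$. Let $\psi:[0,\bar w]\to(0,\infty)$ be continuous, with $\beta\max\psi<\min\psi$. One can modify $G$ on $(\bar y,\infty)$, keeping it $C^2$ with $G'>0>G''$, and choose $p_{T-1}$ and $p_T$, so that $\beta\delta V'_{T-1}=\psi$ on $[w_0,\bar w]$. On this interval, the expenditure of agent $T-1$ is positive and has a derivative in $(0,1)$.
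\end{lemma}

\begin{proof}
Choose a smooth $\nu$ on $[0,\bar w]$ with $\nu'<0$ and $\max\psi<\delta\nu<\beta^{-1}\min\psi$. The equation $\psi=\delta\nu\,(1-(1-\beta)\mu)$ defines a continuous $\mu$ with values in $(0,1)$. Let $\chi(w)=\int_0^w\mu$, and define
\[
\phi_1(\chi(w))=\nu(w),\qquad\beta\delta\,\phi_2(w-\chi(w))=\nu(w).
\]
Each $\phi_i$ is positive and $C^1$, with negative derivative. Extend it to $[0,\bar w]$ with the same properties. Let $\eta=\min\{\chi(w_0),w_0-\chi(w_0)\}$.

Let every good cost $q_1$ in period $T-1$ and $q_2$ in period $T$. For small $q_i$, the corresponding function $m$ equals $c_0+c_1L^2+c_1Le/q_i$ on $[\eta,\bar w]$. Prescribe
\[
G'\big(c_0+c_1L^2+c_1Le/q_i\big)=\frac{q_i\,\phi_i(e)}{c_1L},\qquad e\in[\eta,\bar w],\quad i=1,2.
\]
Take $q_1$ small, and then $q_2$ much smaller. The two intervals on which $G'$ is prescribed are then disjoint and lie, in order, to the right of $\bar y$. The values on the first are below $G'(\bar y)$ and above those on the second. We can therefore complete $G'$ to a positive $C^1$ function with negative derivative.

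Now $v'_{T-1}=\phi_1$ and $v_T'=\phi_2$ on $[\eta,\bar w]$. At $w\in[w_0,\bar w]$, the expenditure $\chi(w)$ satisfies the first-order condition of agent $T-1$, whose problem is strictly concave. Hence $V'_{T-1}=\nu\mu+\nu(1-\mu)/\beta=\psi/(\beta\delta)$.
\end{proof}

\subsection{A ladder of jumps}

We now design the off-path behavior of agents $1,\dots,N$ in a limiting case. It consists of finitely many steps. In each step, every active agent raises her expenditure by a jump, and then absorbs the shortfall caused by her predecessor's jump. The agents retire one at a time.

A \df{schedule} consists of integers $0=K_0<K_1<\dots<K_N$ and jumps $d_t^j>0$, for $1\le t\le N$ and $1\le j\le K_t$. We set $d_t^j=0$ if $t=0$ or $j>K_t$. Agent $t$ is \df{active} in step $j$ if $j\le K_t$, and she \df{leads} it if $K_{t-1}<j\le K_t$.

\begin{lemma}\label{lem:ladder}
Let $P_1,\dots,P_N>0$. There are a schedule $(\hat d^j_t)$ and a concave, piecewise linear $F:[1,\infty)\to\R$ with the following properties. We have $F(1)=0$, and $F$ is strictly increasing on some interval $[1,\bar X]$ and equal to a constant $\bar F$ afterwards. Define $f_t(e)=F(e/P_t)$ and
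\[
\hat e_t^0=0,\qquad\hat b_t^j=\hat e_t^{j-1}+\hat d_t^j,\qquad\hat e_t^j=\hat b_t^j-\hat d_{t-1}^j\qquad(1\le j\le K_t).
\]
Then $\hat b_t^j/P_t$ and $\hat e_t^j/P_t$ lie in $(1,\bar X)$ for $j\ge1$, and for all $t<N$,
\begin{align}
f_{t+1}(\hat b_{t+1}^1)&=f_t(\hat b_t^1)+1,\label{eq:L1}\\
f_{t+1}(\hat b_{t+1}^j)-f_{t+1}(\hat e_{t+1}^{j-1})&=f_t(\hat b_t^j)-f_t(\hat e_t^{j-1})\qquad(2\le j\le K_t),\label{eq:L2}\\
f_{t+1}(\hat e_{t+1}^{K_{t+1}})-f_{t+1}(\hat e_{t+1}^{K_t})&>\bar F-f_t(\hat e_t^{K_t}).\label{eq:L3}
\end{align}
\end{lemma}

Equations \eqref{eq:L1} and \eqref{eq:L2} will make each agent indifferent about her jumps. Inequality \eqref{eq:L3} will stop agent $t$ from going further once she has retired.

\begin{proof}
Fix $\rho\in(0,1]$ with $\rho\le P_t/P_{t+1}$ for all $t<N$. We first choose utility levels, and then the quantities at which $F$ attains them.

\smallskip\noindent\emph{Part 1: Levels.} A position consists of a leader $r$, scores $a_r<\dots<a_N$, and a ceiling $Y$. A \emph{move} is a number $h>0$ together with losses $\ell_{r+1},\dots,\ell_N>0$. Put $\ell_r=0$, $\gamma_{r-1}=h$, and $\gamma_t=a_{t+1}-a_t$ for $t\ge r$. We require that
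\begin{equation}\label{eq:adm}
\ell_{t+1}\le\rho\,\gamma_{t-1},\qquad r\le t<N.
\end{equation}
The move gives agent $t\geq r$ the \emph{height} $y_t=Y+h+a_t-a_r$. It raises the ceiling to $y_N$, and replaces $a_t$ by $a_t-\ell_t$. The leader then either stays, or retires in favor of $r+1$. The scores of the remaining agents must again be strictly increasing.

A \emph{plan} is a finite sequence of moves in which each of $r,\dots,N$ leads at least once. Let $a_t^*$ be the score of agent $t$ while she leads, which is constant. Let $H_t$ be the final ceiling minus her last height. These numbers do not depend on the initial ceiling. Call the plan \emph{safe} if
\[
H_{t+1}<a_t^*-a_{t+1}^*,\qquad r\le t<N.
\]
Safety is preserved if we add a constant to all scores. It is also preserved if we multiply all scores and moves by $\ep>0$, which multiplies each $H_t$ by $\ep$.

\emph{Claim: from any position, and for any $\eta>0$, there is a safe plan with $H_r<\eta$.}

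If $r=N$, a single move gives $H_N=0$. Let $r<N$, and assume the claim for $r+1$. Consider first the scores $a_t^\circ=t-r$. Make the move with $h=2/\rho$, $\ell_{r+1}=2$, and $\ell_t=\rho$ for $t>r+1$, which satisfies \eqref{eq:adm}. Let $r$ retire. The remaining scores are $-1,2-\rho,3-\rho,\dots$, so we can continue with a safe plan for which $H_{r+1}<1$. Since $a^*_r-a^*_{r+1}=1$, the whole plan is safe. Denote its value of $H_r$ by $H^\circ$.

Now take arbitrary scores $a$. Choose $\ep>0$ smaller than every gap $a_{t+1}-a_t$, and with $\ep H^\circ<\eta$. Let $a'_t=a_r+\ep a_t^\circ$, so that $a_t'<a_t$ for $t>r$. Go from $a$ to $a'$ in $k$ moves led by $r$, each with $h=1$ and $\ell_t=(a_t-a'_t)/k$. All gaps stay at least $\ep$, so \eqref{eq:adm} holds for large $k$. Then use the plan for $a^\circ$, scaled by $\ep$. This proves the claim.

\smallskip\noindent\emph{Part 2: Quantities.} Take a safe plan from $r=1$, $a=(1,\dots,N)$ and $Y=0$. Its moves are the steps of our schedule, and $K_t$ is the last move led by $t$. We extend $F$ step by step, so that for every active agent
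\begin{equation}\label{eq:real}
f_t(\hat b_t^j)=y_t,\qquad f_t(\hat e_t^j)=y_t-\ell_t,
\end{equation}
where $y_t$ and $\ell_t$ are those of move $j$.

Suppose that before step $j$, led by $r$, the function $F$ is defined on $[1,X]$, with $F(X)=Y$, and that $\hat e_t^{j-1}\le P_tX$ for all active $t$. Initially $X=1$. Put $\xi_{r-1}=X$. For $t=r,\dots,N$, we add a linear piece on an interval $[\xi_{t-1},\xi_t]$, with a slope $k_t$ to be chosen, over which $F$ rises by $\gamma_{t-1}$. Thus $F(\xi_t)=y_t$. We set $\hat b_t^j=P_t\xi_t$, so that
\[
\hat d_t^j=\hat b_t^j-\hat e_t^{j-1}\ge P_t(\xi_t-\xi_{t-1})=P_t\gamma_{t-1}/k_t.
\]

Let $k_r$ be the last slope used so far, or $1$ in the first step. Given $k_t$, consider $k_{t+1}\in(0,k_t]$. Let $D$ be the distance from $\xi_{t+1}$ back to the point where $F$ equals $y_{t+1}-\ell_{t+1}$. That point lies strictly to the right of $\xi_{t-1}$, because $\ell_{t+1}\le\gamma_{t-1}$. The distance $D$ is continuous in $k_{t+1}$, and tends to infinity as $k_{t+1}\to0$. At $k_{t+1}=k_t$,
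\[
D=\frac{\ell_{t+1}}{k_t}\le\frac{\rho\,\gamma_{t-1}}{k_t}\le\frac{\rho\,\hat d_t^j}{P_t}\le\frac{\hat d_t^j}{P_{t+1}}.
\]
So we can choose $k_{t+1}\le k_t$ with $D=\hat d_t^j/P_{t+1}$. This gives \eqref{eq:real} and keeps $F$ concave. All new points $\hat b^j_t/P_t$ and $\hat e^j_t/P_t$ lie in $(X,\xi_N]$, and $\xi_N$ is the next value of $X$. After the last step, continue the last piece up to a level $\bar F$ slightly above the final ceiling, and let $F$ be constant from there on.

The initial scores give \eqref{eq:L1}. In move $j$, the difference $\tau_j=y_t-a_t$ is the same for all active agents. By \eqref{eq:real}, $f_t(\hat e_t^j)$ equals $\tau_j$ plus the updated score. Hence both sides of \eqref{eq:L2} equal $\tau_j-\tau_{j-1}$. Finally, $f_t(\hat e_t^{K_t})-f_{t+1}(\hat e_{t+1}^{K_t})=a_t^*-a_{t+1}^*$, while $\bar F-f_{t+1}(\hat e_{t+1}^{K_{t+1}})$ is as close as we like to $H_{t+1}$. So safety gives \eqref{eq:L3}.
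\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:reg}: sufficiency}

We prove statement (3) of Theorem~\ref{thm:main}, and show that the equilibrium is regular when $\lambda_1<\dots<\lambda_N$.

We may assume that $T=N+2$. Otherwise, append the observations $(x_N,2^{-i}p_N)$, with Afriat numbers $(u_N,2^i\lambda_N)$, for $i=1,\dots,T-N-2$. This preserves strict monotonicity of the multipliers. Take $g$ from Lemma~\ref{lem:g}, the numbers $P_t$ from \eqref{eq:m}, and $F$ and the schedule from Lemma~\ref{lem:ladder}.

\medskip\noindent\emph{Step 1: Preferences.} Write $\delta=1-1/n$, where $n$ is a large real number. Extend $F$ to $(-\infty,1]$ with slope $n$. Let $F_n$ be the convolution of this concave function with a centered Gaussian density. Choose the variance so small that $F_n$ is uniformly within $1/n$ of the function, and $n-1\le F_n'\le n$ on $(-\infty,1/2]$. Then $F_n'>0>F_n''$ and $F_n\le\bar F$.

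Let $G(y)=F_n(y/n^2)$, and $v_t=G\circ m_t$ for $t\le N$. As $n\to\infty$,
\begin{align}
v_t(n^2e)&\to f_t(e)&&\text{uniformly on compact subsets of }(P_t,\infty),\label{eq:A1}\\
v_t(e)+n&\to0&&\text{uniformly on bounded sets},\label{eq:A2}\\
n\,v_t'(e_t^*)&\to\lambda_t.\label{eq:A3}
\end{align}
Put $\bar w=n^2(1+\sum_j\hat d_N^j)$. The derivatives $v_1',\dots,v_N'$ on $(0,\bar w]$ lie in some interval $[\Lambda_-,\Lambda_+]\subset(0,\infty)$, which depends on $n$. Take any $\beta>0$ with
\begin{equation}\label{eq:beta}
\beta<n^{-2}\qquad\text{and}\qquad2\beta\Lambda_+<\Lambda_-.
\end{equation}
All limits below are uniform over such $\beta$. So the requirement that $n$ be large does not depend on $\beta$.

\medskip\noindent\emph{Step 2: Paths near the data.} For $e=(e_1,\dots,e_N)$ near $e^*$, define $\mu_1(e)=1/2$, and define $\mu_{t+1}(e)$ by
\begin{equation}\label{eq:euler}
v_t'(e_t)=\delta\,v_{t+1}'(e_{t+1})\,\big(1-(1-\beta)\mu_{t+1}(e)\big).
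\end{equation}
These functions are continuous, and are less than one by \eqref{eq:beta}. They may be negative. By Peano's theorem, the system
\[
e_t'(\theta)=\mu_t(e(\theta))\prod_{i<t}\big(1-\mu_i(e(\theta))\big),\qquad e(0)=e^*,
\]
has a $C^1$ solution on some interval $[-\theta_0,\theta_0]$. Take $\theta_0\le1$ so small that $e_t(\theta)>0$ and $|e_t(\theta)-e_t^*|\le1$ throughout.

\medskip\noindent\emph{Step 3: The exact ladder.} Let $\kappa_t=0$ for $t<N$, and $\kappa_N=\beta$. We look for jumps $d_t^j$, with the same integers $K_t$ as in Lemma~\ref{lem:ladder}. Define
\[
e_t^0=e_t(-\theta_0),\qquad b_t^j=e_t^{j-1}+d_t^j,\qquad e_t^j=b_t^j-(1-\kappa_t)d_{t-1}^j.
\]
We require, for $t<N$ and $1\le j\le K_t$, that
\begin{equation}\label{eq:E}
\begin{split}
v_t(b_t^j)-v_t(e_t^{j-1})=\delta\Big[&\frac{v_{t+1}(b_{t+1}^j)-v_{t+1}(e_{t+1}^j)}{1-\kappa_{t+1}}\\
&+(1-\beta)\big(v_{t+1}(e_{t+1}^j)-v_{t+1}(e_{t+1}^{j-1})\big)\Big].
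\end{split}
\end{equation}
For large $n$ there is a solution with $d_t^j/n^2\to\hat d_t^j$. To see this, proceed in increasing order of $j$, and within each step in increasing order of $t$. Give the leader the jump $n^2\hat d_t^j$. Given the earlier choices, \eqref{eq:E} is one equation in the unknown $b=b_{t+1}^j/n^2$. Its right side minus its left side is continuous in $b$, and converges uniformly near $\hat b_{t+1}^j$. If $j\ge2$, then by \eqref{eq:A1} the limit is
\[
f_{t+1}(b)-f_{t+1}(\hat e_{t+1}^{j-1})-f_t(\hat b_t^j)+f_t(\hat e_t^{j-1}).
\]
If $j=1$, then by \eqref{eq:A1}, \eqref{eq:A2} and $\delta(1-\beta)n=n-1+o(1)$, the limit is
\[
f_{t+1}(b)-1-f_t(\hat b_t^1).
\]
In each case the limit is strictly increasing near $\hat b_{t+1}^j$ and vanishes there, by \eqref{eq:L2} or \eqref{eq:L1}. The intermediate value theorem gives a root that converges to $\hat b_{t+1}^j$, as required.

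By \eqref{eq:L3}, for large $n$ we also have
\begin{equation}\label{eq:D}
\delta\big[v_{t+1}(e_{t+1}^{K_{t+1}})-(1-\beta)v_{t+1}(e_{t+1}^{K_t})-\beta\bar F\big]>\bar F-v_t(e_t^{K_t}),\qquad t<N.
\end{equation}

\medskip\noindent\emph{Step 4: Wealth and saving rules.} Set $w_{N+1}^{K_N}=1$, and define
\[
w_{N+1}^{j-1}=w_{N+1}^j+d_N^j+\beta d_{N-1}^j,\qquad w_t^j=w_{t+1}^j+e_t^j\quad(t\le N,\ 0\le j\le K_t).
\]
Then $w_t^{j-1}-w_t^j=d_{t-1}^j$ for $t\le N$ and $1\le j\le K_t$. Write $\uw_t=w_t^{K_{t-1}}$ for $t\le N+1$. Thus $\uw_{N+1}=1$, and $w_t^j=\uw_t$ whenever $K_{t-1}\le j\le K_t$.

For $t\le N+1$, define $w_t(\theta)$ by $w_t(-\theta_0)=w_t^0$ and $w_t'(\theta)=\prod_{i<t}(1-\mu_i(e(\theta)))>0$. Then $w_t(\theta)-w_{t+1}(\theta)=e_t(\theta)$. Since $w_1(\theta_0)/n^2\to\sum_j\hat d_N^j$, all these wealth levels are below $\bar w$ for large $n$.

For $t\le N$, define a saving rule on $I_t=[\uw_t,\bar w]$ by
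\[
\sigma_t(w)=\begin{cases}
w_{t+1}^j+\kappa_t(w-w_t^j)&\text{if }w\in[w_t^j,w_t^{j-1}),\ 1\le j\le K_{t-1},\\
w_{t+1}(\theta)&\text{if }w=w_t(\theta),\ |\theta|\le\theta_0,\\
w_{t+1}(\theta_0)+\kappa_t(w-w_t(\theta_0))&\text{if }w\in[w_t(\theta_0),\bar w].
\end{cases}
\]
Call the intervals in the first and third lines \emph{rungs}. On the rung $[w_t^j,w_t^{j-1})$, expenditure rises from $e_t^j$ toward $b_t^j$ at rate $1-\kappa_t$. At $w_t^{j-1}$, saving jumps up by $d_t^j$, and expenditure falls to $e_t^{j-1}$. So $\sigma_t$ is nondecreasing and right-continuous, and expenditure is bounded away from zero. The rule $\sigma_N$ is strictly increasing.

\medskip\noindent\emph{Step 5: The unobserved periods.} For $s\in[1,\sigma_N(\bar w)]$, let
\[
\omega(s)=\min\{w\in I_N:\sigma_N(w)\ge s\},\qquad\psi(s)=v_N'(\omega(s)-s).
\]
The function $\omega$ is nondecreasing and continuous, and $\omega(s)>s$. Extend $\psi$ continuously to $[0,\bar w]$ by constants. Its values lie in $[\Lambda_-,\Lambda_+]$. Since $\psi(1)=v_N'(\uw_N-1)$ and $v_N$ is strictly concave, there is $w_0\in(0,1)$ with
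\begin{equation}\label{eq:w0}
v_N(\uw_N)-v_N(\uw_N-1)<(1-w_0)\psi(1).
\end{equation}
Apply Lemma~\ref{lem:end} with $\bar y=\max_{t\le N}m_t(\bar w)$. This fixes $u=G\circ g$ and the last two price vectors, without changing $v_1,\dots,v_N$ on $[0,\bar w]$. The game is now specified, apart from initial wealth. Let $\pi_t$, $s_t$, $W_t$ and $V_t$ be its backward-induction functions.

\medskip\noindent\emph{Step 6: Verification.} We show, for $t=N,\dots,1$, that
\begin{equation}\label{eq:claim}
s_t=\sigma_t\text{ on }I_t,\qquad\text{and}\qquad\uw_{t+1}\text{ maximizes }\pi_t(\uw_t,\cdot).
\end{equation}

Let $t=N$ and $w\in I_N$. For $w_0\le s<w$, the derivative of $\pi_N(w,\cdot)$ is $\psi(s)-v_N'(w-s)$. It is positive for $s<1$ and negative for $s>\sigma_N(\bar w)$. In between, it has the sign of $w-\omega(s)$. So the maximizers on $[w_0,w]$ are the points with $\omega(s)=w$. The largest is $\sigma_N(w)$, and $1$ is among them when $w=\uw_N$. For $s<w_0$, monotonicity of $V_{N+1}$ and \eqref{eq:w0} give
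\[
\pi_N(\uw_N,s)\le v_N(\uw_N)+\beta\delta V_{N+1}(1)-(1-w_0)\psi(1)<\pi_N(\uw_N,1).
\]
By single crossing, such $s$ is inferior to $1$ at every $w\in I_N$. This proves \eqref{eq:claim} for $N$.

Now let $t<N$, and assume \eqref{eq:claim} for $t+1$. Expenditure is bounded away from zero on $I_{t+1}$, so for nearby $w<w'$ in that interval, the saving chosen at either level is feasible at the other. Writing $v$, $\sigma$ and $W$ for the functions of agent $t+1$, we get
\[
v(w'-\sigma(w))-v(w-\sigma(w))\le W(w')-W(w)\le v(w'-\sigma(w'))-v(w-\sigma(w')).
\]
Hence $W$ is Lipschitz on $I_{t+1}$, and $W'(w)=v'(w-\sigma(w))$ wherever $\sigma$ is continuous. Together with \eqref{eq:id2}, this yields four facts.
\begin{enumerate}
\item[(i)] On each rung of agent $t+1$, $V_{t+1}$ is continuous with derivative at most $2\Lambda_+$. Indeed, there $\beta V'_{t+1}=v'_{t+1}\cdot(1-(1-\beta)(1-\kappa_{t+1}))\le2\beta\Lambda_+$.
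\item[(ii)] For $|\theta|<\theta_0$, we have $\beta\delta V'_{t+1}(w_{t+1}(\theta))=v_t'(e_t(\theta))$. This is \eqref{eq:euler}, since the marginal propensity to consume of agent $t+1$ is $\mu_{t+1}(e(\theta))$.
\item[(iii)] For $1\le j\le K_t$,
\[
\beta\delta\big[V_{t+1}(w_{t+1}^{j-1})-V_{t+1}(w_{t+1}^j)\big]=v_t(b_t^j)-v_t(e_t^{j-1}).
\]
This is \eqref{eq:E}, in which the fraction is the increase in $W$ along the rung.
\item[(iv)] For $s<\uw_{t+1}$,
\[
\beta\delta\big[V_{t+1}(\uw_{t+1})-V_{t+1}(s)\big]>\bar F-v_t(e_t^{K_t}).
\]
\end{enumerate}
To prove (iv), recall that $\uw_{t+2}$ is a maximizer at $\uw_{t+1}$, with expenditure $e_{t+1}^{K_{t+1}}$. Single crossing gives $s_{t+1}(s)\le\uw_{t+2}$. Therefore
\[
\beta V_{t+1}(s)\le\beta\bar F+\beta\delta V_{t+2}(\uw_{t+2})=\beta\bar F+W(\uw_{t+1})-v_{t+1}(e_{t+1}^{K_{t+1}}).
\]
By \eqref{eq:id2}, $\beta V_{t+1}(\uw_{t+1})=W(\uw_{t+1})-(1-\beta)v_{t+1}(e_{t+1}^{K_t})$. Subtracting and using \eqref{eq:D} gives (iv).

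Consider agent $t$ with wealth $w\in I_t$. Since $\uw_t-\uw_{t+1}=e_t^{K_t}$, fact (iv) shows that every $s<\uw_{t+1}$ is strictly worse than $\uw_{t+1}$ when $w=\uw_t$. By single crossing, the same is true for all $w\in I_t$. By (i) and \eqref{eq:beta}, $\pi_t(w,\cdot)$ is strictly decreasing on each rung of agent $t+1$. The remaining candidates are the feasible points among
\[
w_{t+1}^{K_t}<\dots<w_{t+1}^1<w_{t+1}^0=w_{t+1}(-\theta_0)\qquad\text{and}\qquad w_{t+1}(\theta),\ |\theta|\le\theta_0.
\]
By (iii), the difference $\pi_t(w,w_{t+1}^{j-1})-\pi_t(w,w_{t+1}^j)$ vanishes at $w=w_t^{j-1}$. By single crossing, it has the sign of $w-w_t^{j-1}$. By (ii), the derivative of $\pi_t(w,\cdot)$ at $w_{t+1}(\theta)$ is $v_t'(e_t(\theta))-v_t'(w-w_{t+1}(\theta))$, which has the sign of $w-w_t(\theta)$.

The thresholds $w_t^{j-1}$ and $w_t(\theta)$ are nondecreasing as we go up through the candidates. So the payoff rises weakly up to $\sigma_t(w)$, and falls strictly after it. At $w=\uw_t$, the differences with $K_{t-1}<j\le K_t$ are all zero, so $\uw_{t+1}$ is also a maximizer. This proves \eqref{eq:claim}.

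\medskip\noindent\emph{Step 7: Conclusion.} Let initial wealth be $w_1(0)$. In the equilibrium of Lemma~\ref{lem:bi}, each agent $t\le N$ holds $w_t(0)$, spends $e_t^*$, and buys $x_t$. For every $t<T$, on-path expenditure is positive, and $s_t$ is continuous at on-path wealth. By single crossing, the maximizer there is unique. Lemma~\ref{lem:all}(b) and (c), applied period by period, show that every equilibrium has the same outcome. This completes the proof of Theorem~\ref{thm:main}.

The marginal propensity to consume of agent $t\le N$ is $\mu_t(e^*)<1$, and that of agent $N+1$ lies in $(0,1)$ by Lemma~\ref{lem:end}. If $\lambda_1<\dots<\lambda_N$, then \eqref{eq:A3} and \eqref{eq:euler} give $\mu_t(e^*)>0$ for large $n$. The rationalization is then regular, which completes the proof of Theorem~\ref{thm:reg}.\qed

\subsection{Proof of Proposition~\ref{prop:limits}}

Let $w$ be the on-path wealth of agent $t+1$, and write $V$, $W$ and $v$ for her functions. By Lemma~\ref{lem:all}, $w$ maximizes $\pi_t(w_t,\cdot)$ on $[0,w_t)$, and agent $t+1$ saves $s_{t+1}(w)$. Let $e=e^*_{t+1}$, and recall that $\lambda_t=u'(x_t)/p_t$.

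\smallskip\noindent\emph{Part 1.} By \eqref{eq:id1}, for $\ep>0$,
\[
V(w+\ep)-V(w)\ge W(w+\ep)-W(w)\ge v(e+\ep)-v(e).
\]
Agent $t$ does not gain by saving $\ep$ more, so $\lambda_t\ge\beta\delta\lambda_{t+1}$. If $x_{t+1}<x_t$, then $\beta\delta R_t\le u'(x_t)/u'(x_{t+1})<1$.

\smallskip\noindent\emph{Part 2.} Suppose that agent $t$ spends an extra $\Delta\in[0,w]$. She then consumes $y(\Delta)=x_t+\Delta/p_t$. Let
\[
z(\Delta)=\frac{w-\Delta-s_{t+1}(w-\Delta)}{p_{t+1}}
\]
be her successor's consumption. We have $z(0)>y(0)$ and $z(w)=0$. Let $\Delta_0=\inf\{\Delta:z(\Delta)\le y(\Delta)\}$. Since $z(\Delta)+\Delta/p_{t+1}$ is nondecreasing, $z$ has no downward jumps. So $z(\Delta_0)\le y(\Delta_0)$, and hence $\Delta_0>0$. Put $\gamma=u(y(\Delta_0))-u(x_t)>0$.

For $\Delta<\Delta_0$, agent $t+1$ can meet a small further loss of wealth $p_{t+1}h$ by keeping her saving fixed. Since $z(\Delta)>y(\Delta)$, this costs her at most $u(y(\Delta))-u(y(\Delta)-h)$. Summing over fine partitions of $[0,\Delta_0]$ gives
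\[
W(w)-W(w-\Delta_0)\le\int_0^{\Delta_0}\frac{u'(y(\Delta))}{p_{t+1}}\,d\Delta=R_t\gamma.
\]
Also $u(z(\Delta_0))-u(x_{t+1})<\gamma$. The optimality of agent $t$ and \eqref{eq:id2} now give
\[
\gamma\le\beta\delta\big[V(w)-V(w-\Delta_0)\big]<\delta\big[R_t\gamma+(1-\beta)\gamma\big].
\]

\smallskip\noindent\emph{Part 3.} Since $V_T$ is strictly concave, the expenditure of agent $T-1$ is nondecreasing in wealth. By \eqref{eq:id2}, for small $\ep>0$,
\[
\beta\big[V(w)-V(w-\ep)\big]\le W(w)-W(w-\ep)\le v(e)-v(e-\ep).
\]
Agent $t$ does not gain by saving $\ep$ less, so $\lambda_t\le\delta\lambda_{t+1}$. If $x_{t+1}>x_t$, then $\delta R_t\ge u'(x_t)/u'(x_{t+1})>1$.\qed

\end{document}
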